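# The entanglement cost of girth in homogeneous quantum LDPC codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiwara and Tonchev characterized the homogeneous entanglement-assisted LDPC codes that avoid 4-cycles and use one ebit, and showed that none has girth eight. We treat an arbitrary number $c$ of ebits. Our main theorem is that, for girth at least eight and bounded column weights at least three, the maximum length is $(1/24+o(1))c^3$. An explicit family of rate tending to one attains this bound. We also extend the characterization to every $c$, classify the case $c=2$, and prove lower bounds on $c$ for every larger girth. Several of these bounds have the optimal exponent.

## 1. Introduction

Throughout, $H$ is a binary $m\times n$ matrix whose row and column weights are all at least two, and ranks are over $\mathbb F_2$. The *girth* of $H$ is that of its Tanner graph. The homogeneous entanglement-assisted code of $H$ is an $[[n,k;c]]$ code, where

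$$c=\operatorname{rank}HH^T,\qquad k=n-2\operatorname{rank}H+c.$$

It consumes $c$ ebits, and its distance is at least that of the classical code $\ker H$ [2].

We call rows *points* and the supports of columns *blocks*. A point $x$ lies in $r_x$ blocks, and is *odd* or *even* according to the parity of $r_x$.

### Previous results

Fujiwara and Tonchev [1] proved that $H$ has girth at least six and $c=1$ exactly when it is the incidence matrix of a pairwise balanced design of index one with all points odd. They deduced that girth eight requires $c\ge2$, and asked what can be said for two or more ebits.

Fujiwara, Clark, Vandendriessche, De Boeck and Tonchev [3] constructed codes with prescribed small $c$ by deleting subdesigns from Steiner systems. Kumar, Sharma, Bharadwaj and Garani [4] recently constructed homogeneous codes of girth greater than six, including a $[[390,132;128]]$ code. For two *different* check matrices, girth eight is possible without any ebits [5], so the obstruction concerns homogeneous codes.

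To our knowledge, there was no classification for any $c\ge2$, and no lower bound on $c$ in terms of girth and length beyond $c\ge 2$.

### New results

**Theorem 1 (characterization).**

(a) $H$ has girth at least six and uses exactly $c$ ebits if and only if there are a nondegenerate symmetric bilinear form $\beta$ on $\mathbb F_2^c$ and nonzero point labels $\lambda_x$ spanning $\mathbb F_2^c$ such that

- distinct points $x,y$ lie in exactly $\beta(\lambda_x,\lambda_y)\in\{0,1\}$ common blocks, and
- $r_x\equiv\beta(\lambda_x,\lambda_x)\pmod 2$ for every $x$.

(b) For $c=2$ these are exactly the following structures.

- *Type I.* The points form two or three nonempty classes. Two points lie in exactly one block if their classes differ, and in none otherwise. All points are even.
- *Type II.* The points form classes $U,V,Z$, at least two of them nonempty. Pairs inside $Z$ and pairs between $U$ and $V$ lie in no block. Every other pair lies in exactly one block. The even points are exactly those of $Z$.

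(c) $H$ has girth at least eight and $c=2$ if and only if it is the vertex–edge incidence matrix of $K_{a,b}$ with $a,b\ge2$ even, or of $K_{2,b}$ with $b\ge3$ odd.

The case $c=1$ of (a) is the characterization in [1]. Theorem 1 is elementary. The main result is the following.

**Theorem 2 (girth eight).**

(a) If $H$ has girth at least eight and uses $c$ ebits, then at most $c(c+1)^2/4$ columns have weight at least three. If all columns have weight at least three, then $k\ge n-c^2$.

(b) Fix $w\ge3$. As $c\to\infty$, the maximum length of a matrix with girth at least eight, column weights in $[3,w]$ and at most $c$ ebits is

$$\left(\tfrac1{24}+o(1)\right)c^3 .$$

The upper bound also holds if $w=o(\log c)$. If all row weights are even, it holds with no upper limit on the column weights.

(c) For every even $v\ge6$ there is an explicit matrix of girth eight, column weight $3$, row weight $v-2$ and classical distance $8$ with

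$$c=2v-2,\qquad n=\frac{v(v-1)(v-2)}3=\frac{c(c^2-4)}{24},\qquad k=\Bigl(1-\frac6v\Bigr)n .$$

For example, $v=12$ gives a $[[440,220;22]]$ code of girth eight.

**Theorem 3 (larger girth).**

(a) If $H$ has girth at least ten, then $n\le 2c^2+c$.

(b) If $H$ has girth at least $g\ge8$ and column weights at most $w$, then $c\ge n^{1-2/\lceil g/4\rceil}/(4w^2)$.

(c) For $g\in\{16,24,32,48\}$ there are families of girth $g$ and column weight two with $c=O(n^{1-8/g})$. There is a family of girth at least ten and column weight three with $c=O(n^{\log_83})$.

For fixed $w\ge3$, the least number of ebits needed to reach length at least $n$ is therefore as follows.

| Girth at least | Column weights in $[2,w]$ | Column weights in $[3,w]$ |
|---|---|---|
| 6 (known [1]) | $1$ | $1$ |
| 8 | $2$ | $(1+o(1))(24n)^{1/3}$ |
| 10 | $\Theta(n^{1/2})$ | $\Omega(n^{1/2})$ and $O(n^{0.529})$ |
| 12, 14, 16 | $\Theta(n^{1/2})$ | $\Omega(n^{1/2})$ |
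| $g=24,32,48$ | $\Theta(n^{1-8/g})$ | $\Omega(n^{1-8/g})$ |

As in [1], the maximum row weight in our families grows with $n$. Inequality (6) below shows that this is unavoidable when $c=o(n)$ and column weights are bounded.

## 2. Notation and proof of Theorem 1

Put $G=HH^T$, with rows $G_x$. Distinct points are *neighbours*, written $x\sim y$, if they share a block. Let $N(x)$ be the set of neighbours of $x$. Girth at least six means that two points share at most one block. In that case

$$G_{xy}=1\iff x\sim y\quad(x\ne y),\qquad G_{xx}=r_x \bmod 2 .$$

Every point has a neighbour, so $G$ has no zero column. Girth at least eight is equivalent to girth at least six together with the following property.

**(P)** Every common neighbour of two points of a block lies in that block.

We identify binary vectors with their supports. Products of vectors are coordinatewise.

**Proof of Theorem 1.** (a) We use the standard representation of a symmetric matrix by a bilinear form; compare [6]. The form $a^TGb$ induces a nondegenerate form $\beta$ on the $c$-dimensional space $\mathbb F_2^m/\ker G$. Let $\lambda_x$ be the class of the $x$th unit vector. These labels are nonzero, span the space, and satisfy $\beta(\lambda_x,\lambda_y)=G_{xy}$.

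Conversely, the two conditions exclude 4-cycles. They also give $G=Q\Omega Q^T$, where the label matrix $Q$ has full column rank $c$ and $\Omega$ is invertible. Hence $\operatorname{rank}G=c$.

(b) A nondegenerate symmetric form on $\mathbb F_2^2$ is either alternating or has an orthonormal basis $e_1,e_2$. In the alternating case, two nonzero vectors have product 1 exactly when they differ. This is Type I. In the other case, the labels $e_1,e_2,e_1+e_2$ give the classes $U,V,Z$ of Type II.

(c) Suppose (P) holds and the structure is of Type I with three classes. The block through two points of different classes must contain the whole third class. So all three classes are singletons, contradicting $r_x\ge2$. With two classes, all blocks have size two, and we obtain $K_{a,b}$ with $a,b$ even.

In Type II, suppose $x,x'\in U$ are distinct. Every other neighbour of $x$ is a neighbour of $x'$, so (P) gives $r_x=1$, a contradiction. Thus $|U|\le1$, and likewise $|V|\le1$. Since every point has at least two neighbours, $Z$ is nonempty and $|U|=|V|=1$. This is $K_{2,b}$ with $b$ odd.

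Conversely, the listed graphs are of Type I or II and have Tanner girth eight. ∎

In particular, a two-ebit matrix of girth at least six with constant row weight and column weights at least four is a direct sum of two one-ebit matrices. Indeed, Type I has blocks of size at most three, and constant row weight forces $Z=\varnothing$ in Type II.

## 3. Local structure at girth eight

**Lemma 4.** Let $H$ have girth at least eight and $\operatorname{rank}G\le c$. Every point lies in at most $c$ blocks of size at least three. If all blocks have size at least three, then also:

1. at most $c/2$ blocks through a point $x$ contain an even point other than $x$;
2. every point has at most $3c/2$ even neighbours;
3. two distinct points that are not neighbours have at most $c/2$ common even neighbours;
4. there are at most $3c^2/2$ even points.

*Proof.* By (P), the principal submatrix of $G$ on $N(x)$ is a direct sum of matrices $M_B$, one for each block $B\ni x$. The matrix $M_B$ is indexed by $B\setminus\{x\}$, and all its off-diagonal entries are 1. Thus $\sum_{B\ni x}\operatorname{rank}M_B\le c$. If $|B|\ge3$, then $M_B\neq0$. This proves the first claim.

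Suppose $|B|\ge3$ and $B\setminus\{x\}$ contains $e\ge1$ even points. Then $M_B$ has a submatrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$. It also has an $e\times e$ submatrix equal to the identity plus the all-one matrix. Hence

$$\operatorname{rank}M_B\ge\max(2,e-1)\ge 2e/3 .$$

This gives items 1 and 2.

If $x\ne y$ are not neighbours, then by (P) each block through $x$ contains at most one neighbour of $y$. So item 3 follows from item 1.

For item 4, restrict $G$ to the columns indexed by even points. There is no zero column, so the supports of a basis chosen among the rows cover all columns. There are at most $c$ such rows, each of weight at most $3c/2$. ∎

**Proof of Theorem 2(a).** For distinct points $x,y,z$ of a block $B$,

$$G_xG_y+G_xG_z+G_yG_z=\mathbf 1_B .$$

Indeed, the left side is the coordinatewise majority of the three rows. At a point of $B$ at least two of the rows equal 1. At a point outside $B$ at most one does, by (P).

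Products of pairs of vectors from a $c$-dimensional space span a space of dimension at most $c(c+1)/2$. So the submatrix $H_3$ formed by the $n_3$ columns of weight at least three has rank $\rho\le c(c+1)/2$. If $H_3=H$, this gives $k\ge n-c^2$.

Choose $\rho$ rows of $H_3$ forming a basis of its row space. Restricted to these rows, the columns remain nonzero and distinct, so at most $\rho$ of them have weight one. Each row has weight at most $c$ by Lemma 4. Counting ones gives $2n_3-\rho\le\rho c$, and hence $n_3\le c(c+1)^2/4$. ∎

## 4. A rank lemma

The sharp constant needs a rank bound governed by the sizes of *intersections* of rows, rather than by their weights. We show that on a random sample of coordinates, some rows look no larger than their pairwise intersections. We then apply the double count used by Prakash, Lalitha and Kumar [7] for locally recoverable codes.

**Lemma 5.** For every $0<\delta\le10^{-4}$ there is an integer $s=s(\delta)$ with the following property. Let $X$ be a finite set, let $0<\kappa\le|X|$, and let $R$ be a subspace of $\mathbb F_2^X$. Suppose that for each $x\in X$ there are $A_1,\dots,A_s,A'_1,\dots,A'_s\in R$ such that

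- (i) $x\in A_i\cap A'_i$ and $|A_i\cap A'_i|\le\delta\kappa$ for all $i$;
- (ii) $|A_i|,|A'_i|\le3\kappa$ for all $i$;
- (iii) $|A_i\cap A_j|\le\kappa$ and $|A'_i\cap A'_j|\le\kappa$ for $i\ne j$.

Then

$$\dim R\ge 2(1-34\sqrt\delta)\,|X|/\kappa .$$

*Proof.* Let $u=\lceil(3/\delta)\exp(6\delta^{-5})\rceil$. By Ramsey's theorem, choose $s$ so that every edge colouring of $K_s$ with $\lfloor1/\delta\rfloor+1$ colours has a monochromatic $K_u$. Put

$$T=\lceil\delta^{-3}|X|/\kappa\rceil,\qquad \Lambda=T\kappa/|X|.$$

Then $\delta^{-3}\le\Lambda\le2\delta^{-3}$. Fix a choice of the sets $A_i,A_i'$ for every $x$. In Steps 1 and 2, $x$ is fixed.

**Step 1: cores.** Colour $\{i,j\}$ by $\lfloor|A_i\cap A_j|/(\delta\kappa)\rfloor$. We obtain a set $I_0$ of $u$ indices and a number $a$ such that

$$a\le|A_i\cap A_j|\le a+\delta\kappa\qquad(i\ne j\text{ in }I_0).$$

Call $I\subseteq I_0$ *large* if $|I|\ge3/\delta$. For large $I$ define real-valued functions on $X$ by

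$$f_I=\frac1{|I|}\sum_{i\in I}\mathbf 1_{A_i},\qquad f'_I=\frac1{|I|}\sum_{i\in I}\mathbf 1_{A'_i}.$$

Define the *cores* $K_I=\{z:f_I(z)>1-\delta\}$ and $K'_I=\{z:f'_I(z)>1-\delta\}$.

Use the standard inner product on $\mathbb R^X$. By (ii) and (iii), $\|f_I\|^2\le\kappa+3\kappa/|I|\le(1+\delta)\kappa$, and the same holds for $f'_I$. Therefore

$$|K_I|,\ |K'_I|\le\frac{(1+\delta)\kappa}{(1-\delta)^2}\le(1+4\delta)\kappa .\tag{1}$$

For large $I,J$ we similarly have $\|f_I\|^2,\|f_J\|^2\le a+2\delta\kappa$, while $\langle f_I,f_J\rangle\ge a$. Hence

$$\|f_I-f_J\|^2\le4\delta\kappa .\tag{2}$$

Let $h(z)$ be the fraction of $j\in J$ with $z\in A_j\cap A'_j$. Then $f_J+f'_J\le1+h$, and $\sum_z h(z)\le\delta\kappa$ by (i). So at most $4\delta\kappa$ points have $h\ge1/4$. At every other point of $K_I\cap K'_J$ we have $f_J<\delta+1/4$, and thus $f_I-f_J>1/2$. By (2) there are at most $16\delta\kappa$ such points. Consequently

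$$|K_I\cap K'_J|\le20\delta\kappa\qquad\text{for all large }I,J.\tag{3}$$

**Step 2: a random sample.** Let $z_1,\dots,z_T$ be independent uniform points of $X$.

*Claim.* With probability at least $1-26\sqrt\delta$, there are indices $i,j$ such that the sets $\{t:z_t\in A_i\}$ and $\{t:z_t\in A'_j\}$ each have size at most $(1+5\delta)\Lambda$, and their intersection has size at most $\sqrt\delta\,\Lambda$.

Reveal the points in order, and define $I_0\supseteq I_1\supseteq\dots\supseteq I_T$ as follows.

- If $I_{t-1}$ is not large, put $I_t=I_{t-1}$.
- If $I_{t-1}$ is large and $z_t\in K_{I_{t-1}}$, put $I_t=I_{t-1}$ and *mark* the time $t$.
- Otherwise put $I_t=\{i\in I_{t-1}:z_t\notin A_i\}$.

In the third case $\varphi=f_{I_{t-1}}(z_t)$ is at most $1-\delta$. So $I_t$ is nonempty, and

$$\ln\frac{|I_{t-1}|}{|I_t|}=-\ln(1-\varphi)\le\frac\varphi\delta .$$

Given the past, $f_{I_{t-1}}(z_t)$ has mean at most $3\kappa/|X|$ by (ii). Summing over $t$,

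$$\mathbb E\ln(u/|I_T|)\le3\Lambda/\delta\le6\delta^{-4}.$$

If $I_T$ is not large, then $\ln(u/|I_T|)>6\delta^{-5}$. By Markov's inequality this has probability at most $\delta$. If $I_T$ is large and $i\in I_T$, then $z_t\in A_i$ only at marked times.

Let $\xi_t$ indicate that $t$ is marked, and let $p_t$ be its conditional mean given the past. By (1), $\sum_t p_t\le(1+4\delta)\Lambda$ always. The martingale differences $\xi_t-p_t$ are orthogonal, so their sum has second moment at most $2\Lambda$. By Chebyshev's inequality, more than $(1+5\delta)\Lambda$ times are marked with probability at most $2/(\delta^2\Lambda)\le2\delta$.

Run the same process on the same points with the primed sets and cores, starting from $J_0=I_0$. The same estimates hold for it. By (3), the expected number of times marked in both processes is at most $20\delta\Lambda$. This number exceeds $\sqrt\delta\,\Lambda$ with probability at most $20\sqrt\delta$.

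The total failure probability is at most $6\delta+20\sqrt\delta\le26\sqrt\delta$. When no failure occurs, any $i\in I_T$ and $j\in J_T$ satisfy the claim.

**Step 3: counting.** Take independent uniform points $x_0,\dots,x_T$ of $X$. Let $\pi:R\to\mathbb F_2^{T+1}$ be evaluation at these points, a linear map. Call a position $p\in\{0,\dots,T\}$ *good* if there are $W_p,W'_p\in\pi(R)$, both containing $p$, such that

$$|W_p|,\ |W'_p|\le(1+6\delta)\Lambda,\qquad|W_p\cap W'_p|\le2\sqrt\delta\,\Lambda .$$

Condition on $x_p$ and apply the claim with $x=x_p$ to the other $T$ points. Since $\delta\Lambda\ge1$, position $p$ is good with probability at least $1-26\sqrt\delta$. Fix an outcome with $\gamma\ge(1-26\sqrt\delta)T$ good positions.

Among the words $W_p,W'_p$ with $p$ good, choose a basis $b_1,\dots,b_\rho$ of their span. Then $\rho\le\dim R$, and every good position lies in at least one basis word.

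Let $S_j$ be the set of positions lying in $b_j$ and in no other basis word. Every word of the span is constant on $S_j$. So if $S_j$ contains a good position $p$, then $S_j\subseteq W_p\cap W'_p$. It follows that at most $2\rho\sqrt\delta\,\Lambda$ good positions lie in exactly one basis word. Counting incidences,

$$2\gamma\le\rho(1+6\delta)\Lambda+2\rho\sqrt\delta\,\Lambda\le\rho(1+8\sqrt\delta)\Lambda .$$

Finally, $T/\Lambda=|X|/\kappa$ and $(1-26\sqrt\delta)/(1+8\sqrt\delta)\ge1-34\sqrt\delta$. The lemma follows. ∎

## 5. The upper bound in Theorem 2(b)

Let $H$ have girth at least eight, all column weights at least three, and $\operatorname{rank}G\le c$. We count two kinds of blocks separately.

**Blocks consisting of even points.** Fix $0<\delta\le10^{-4}$. Let $s=s(\delta)$ and $\kappa=c/2$, and take $c$ large enough that $\delta\kappa\ge2$. Let $X$ be the set of even points with $r_x\ge s+6/\delta$. We show that

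$$|X|\le\frac{c^2}{4(1-34\sqrt\delta)} .\tag{4}$$

We may assume $|X|\ge\kappa$. Let $R$ be the row space of $G$ restricted to $X$, so $\dim R\le c$. Since all points of $X$ are even, the restriction of any row $G_y$ is $N(y)\cap X$.

Fix $x\in X$. The sets $(B\setminus\{x\})\cap X$, for blocks $B\ni x$, are disjoint. Their total size is at most $3\kappa$ by Lemma 4(2). If $|B\cap X|>\delta\kappa$, the corresponding set has more than $\delta\kappa/2$ points, so this happens for at most $6/\delta$ blocks.

We can therefore choose distinct blocks $B_1,\dots,B_s$ through $x$ with $|B_i\cap X|\le\delta\kappa$. Choose distinct points $y_i,y'_i\in B_i\setminus\{x\}$ and put

$$A_i=N(y_i)\cap X,\qquad A'_i=N(y'_i)\cap X .$$

These sets lie in $R$ and satisfy the hypotheses of Lemma 5:

- By (P), $x\in A_i\cap A'_i\subseteq B_i\cap X$. This gives (i).
- Lemma 4(2) gives (ii).
- For $i\ne j$, the points $y_i,y_j$ are distinct and, by (P), are not neighbours. The same holds for $y'_i,y'_j$. So Lemma 4(3) gives (iii).

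Lemma 5 now yields (4).

Let $n_0$ be the number of blocks consisting of even points. Each point lies in at most $c/2$ of them by Lemma 4(1). Using Lemma 4(4) for the even points outside $X$,

$$3n_0\le\frac c2|X|+\Bigl(s+\frac6\delta\Bigr)\frac{3c^2}2\le\frac{c^3}{8(1-34\sqrt\delta)}+O_\delta(c^2).$$

Since $\delta$ can be arbitrarily small,

$$n_0\le\left(\tfrac1{24}+o(1)\right)c^3 .\tag{5}$$

No upper limit on column weights has been used. This settles the case in which all row weights are even.

**Blocks containing an odd point.** We use the following theorem of Alon, Krivelevich and Sudakov [8]. A graph of maximum degree at most $\Delta$, in which every neighbourhood spans at most $\Delta^2/f$ edges with $2\le f\le\Delta^2$, has chromatic number $O(\Delta/\log f)$. The implied constant is absolute.

Suppose the column weights are at most $w$, and consider the neighbour graph on the odd points. An independent set in this graph indexes an identity submatrix of $G$, so it has size at most $c$.

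By Lemma 4 and (P), every neighbourhood induces a disjoint union of at most $c$ cliques, each of size at most $w-1$. The theorem therefore applies with $\Delta=(w-1)c$ and $f=c$. Hence there are $O(wc^2/\log c)$ odd points.

Each odd point lies in at most $c$ blocks. So $O(wc^3/\log c)$ blocks contain an odd point, which is $o(c^3)$ when $w=o(\log c)$. Together with (5), this proves the upper bound. ∎

## 6. The asymptotically optimal codes

**Proof of Theorem 2(c).** Let $v\ge6$ be even. The points are the ordered pairs $(i,j)$ of distinct symbols from $\{1,\dots,v\}$. The blocks are the cyclic triples

$$\{(i,j),(j,l),(l,i)\},\qquad i,j,l\text{ distinct}.$$

These are the directed triangles of the Kautz digraph on ordered pairs. There are $n=v(v-1)(v-2)/3$ blocks, and each point lies in $v-2$ of them.

*Girth.* Two neighbours have the form $(i,j),(j,l)$ with $i\neq l$, and they determine their block. A common neighbour $(a,b)$ must satisfy both "$a=j$ or $b=i$" and "$a=l$ or $b=j$". Since $a\neq b$, this forces $(a,b)=(l,i)$. So (P) holds. The cyclic triples $135,235,245,145$ give a Tanner cycle of length eight.

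*Ebits.* Over $\mathbb F_2$,

$$G_{(i,j),(a,b)}=[j=a]+[i=b].$$

This is also correct for $(a,b)=(j,i)$, and on the diagonal because $v-2$ is even. Thus $G$ is the Gram matrix of the vectors $e_i+f_j$, $i\ne j$, in the symplectic space with standard basis $e_1,f_1,\dots,e_v,f_v$.

These vectors are the edges of a connected graph on the $2v$ basis elements. So they span the even-weight subspace, of dimension $2v-1$. Its orthogonal complement is spanned by the all-one vector, which itself has even weight. Therefore $c=2v-2$.

*Dimension.* The left kernel of $H$ consists of the functions $\phi$ with $\phi(i,j)+\phi(j,l)+\phi(l,i)=0$ for all distinct $i,j,l$. The functions $\phi(i,j)=a_i+a_j$ form a $(v-1)$-dimensional space of solutions.

Conversely, given a solution, put $p_i=\phi(v,i)$ and $q_i=\phi(i,v)$ for $i<v$. The blocks using the symbol $v$ give $\phi(i,j)=p_i+q_j$ for distinct $i,j<v$. The remaining blocks say that any three of the values $p_i+q_i$ sum to zero. Since $v-1\ge4$, these values are all equal, and hence zero. So $\phi$ has the stated form, with $a_i=p_i$ and $a_v=0$.

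It follows that $\operatorname{rank}H=v(v-1)-(v-1)=(v-1)^2$. Thus

$$k=n-2(v-1)(v-2)=(1-6/v)n .$$

*Distance.* A nonzero classical codeword is a nonempty set $D$ of blocks covering every point an even number of times. So $3|D|$, and hence $|D|$, is even.

For a symbol $i$ used by $D$, regard each block $\{(i,j),(j,l),(l,i)\}$ of $D$ as an edge from $(l,i)$ to $(i,j)$. This gives a nonempty simple bipartite graph with even degrees, which has at least four edges. If $|D|\le6$, then at most $\lfloor 18/4\rfloor=4$ symbols are used.

In that case each such graph is a subgraph of $K_{3,3}$ minus a perfect matching, which is a 6-cycle, so it is the whole 6-cycle. Then four symbols are each used six times and $|D|=8$, a contradiction. The eight cyclic triples in $\{1,2\}\times\{3,4\}\times\{5,6\}$ form a codeword, so the distance is eight. ∎

The values $2v-2$ for even $v$ are spaced four apart. This gives the lower bound in Theorem 2(b) for all large $c$ and completes the proof of Theorem 2.

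**Remark.** The order $c=\Theta(n^{1/3})$ is attained for every fixed constant column weight $w\ge3$, using a subgraph of Wenger's graph [9]. Let $q\ge w$ be a power of two. Index columns by $\mathbb F_q^3$, and rows by the affine lines in $w$ chosen directions $(1,\alpha,\alpha^2)$.

Any three of these directions are independent, so the girth is at least eight. Since $q$ is even, the submatrix of $G$ on a single direction is zero. Lines in two different directions meet exactly when they lie in the same coset of the plane spanned by those directions, so the corresponding submatrix has rank $q$. Thus $n=q^3$ and $c\le w(w-1)q$.

## 7. Proof of Theorem 3

**(a)** At girth at least ten, two distinct points that are not neighbours have at most one common neighbour. Indeed, two common neighbours would contradict (P) if they were neighbours of each other, and would give a Tanner 8-cycle otherwise. With (P), this shows that every 3-cycle or 4-cycle of the neighbour graph lies inside one block.

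For a point $x$, choose neighbours $y,z$ on different blocks through $x$. Then $G_yG_z$ is the unit vector at $x$. Hence $m\le c(c+1)/2$.

We now use a tensor-square argument in the spirit of Bruen and Ott [10]. In each block $B$ choose distinct points $y_B,z_B$, and define the $n\times n$ matrix

$$M_{BC}=G_{y_Bz_C}\,G_{z_By_C}.$$

It is the entrywise product of two matrices of rank at most $c$, so it has rank at most $c^2$. Its diagonal entries are 1.

Let $B\ne C$. At most one of the equalities $y_B=y_C$ and $z_B=z_C$ holds, and either one gives $M_{BC}=1$. Suppose that neither holds and that $M_{BC}=1$. In the cyclic sequence $y_B,z_B,y_C,z_C$, consecutive points are equal or neighbours. The points therefore form a 4-cycle, or a clique on at most three points. In both cases they lie in one block, which forces $B=C$, a contradiction.

Consequently $M+Y+Z$ is the identity matrix, where $Y_{BC}=[y_B=y_C]$ and $Z_{BC}=[z_B=z_C]$. Both $Y$ and $Z$ have rank at most $m$. So $n\le c^2+2m\le2c^2+c$.

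**(b)** Let $d_x$ be the weight of $G_x$. Then $d_x\le wr_x\le2w(r_x-1)$.

Order the rows of $G$ uniformly at random. The rows that contain the first 1 of some column are linearly independent. If $G_{xy}=1$, then row $x$ contains the first 1 of column $y$ with probability $1/d_y$. So row $x$ is selected with probability at least the average of $1/d_y$ over its $d_x$ nonzero positions. Taking expectations,

$$c\ge\sum_{(x,y):\,G_{xy}=1}\frac1{d_xd_y}.\tag{6}$$

In particular, bounded row and column weights force $c=\Omega(n)$.

A *flag* is an incident point–block pair. Let $F\ge n$ be the number of flags. Define $D$ by $\ln D=\mathbb E\ln(r_x-1)$, where $(x,B)$ is a uniform flag. Given this flag, choose $y\in B\setminus\{x\}$ uniformly. Then $(y,B)$ is also a uniform flag, and each ordered pair $(x,y)$ has probability at most $1/F$. By (6) and Jensen's inequality,

$$c\ge F\,\mathbb E\frac1{d_xd_y}\ge\frac F{4w^2D^2}.\tag{7}$$

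We bound $D$ by the non-backtracking walk method of Alon, Hoory and Linial [11]. Put $t=\lceil g/4\rceil$. From a uniform flag $(x_1,B_0)$, take a random non-backtracking walk

$$B_0,x_1,B_1,\dots,x_t,B_t$$

in the Tanner graph. Each flag along the walk is uniform. So the entropy of the walk, given its first flag, is at least $t\ln D$.

The first and last flags determine the walk. Otherwise two different non-backtracking walks from $x_1$ to $x_t$ would contain a cycle of length at most $4(t-1)<g$. Hence $t\ln D\le\ln F$. By (7),

$$c\ge \frac{F^{1-2/t}}{4w^2}\ge \frac{n^{1-2/t}}{4w^2}.$$

**(c)** For $h\in\{2,3,4,6\}$ and every odd prime power $q$, there is a $(q+1)$-regular graph of girth $2h$ on $2(q^h-1)/(q-1)$ vertices. These are $K_{q+1,q+1}$ and the incidence graphs of projective planes, generalized quadrangles and generalized hexagons; see [12].

Subdivide every edge once, and let $H$ be the vertex–edge incidence matrix of the result. Its Tanner girth is $g=8h$, all its row weights are even, and $n=\Theta(q^h)$. Every nonzero entry of $G$ lies in the row or column of an original vertex. Thus $c=O(q^{h-1})=O(n^{1-8/g})$.

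For column weight three we use a variant of the polarity hypergraphs of Lazebnik and Verstraëte [13]. Let $q=2^t\ge4$. The points are the nonzero vectors of $\mathbb F_q^2$. Put $\omega(x,y)=x_1y_2+x_2y_1$, and take as blocks the sets $\{x,y,x+y\}$ with $\omega(x,y)=1$. Two points are neighbours exactly when $\omega(x,y)=1$, and they then determine their block. The row weight is $q/2$, which is even, and $n=q(q^2-1)/6$.

For $x\ne y$, the equations $\omega(x,z)=\omega(y,z)=1$ have at most one solution. So two points have at most one common neighbour, and the girth is at least ten. Over $\mathbb F_q$,

$$G_{xy}=1+(1+\omega(x,y))^{q-1}=1+\prod_{i=0}^{t-1}\Bigl(1+(x_1y_2)^{2^i}+(x_2y_1)^{2^i}\Bigr).$$

Expanding the product writes $G$ as a sum of $3^t-1$ matrices of rank at most one. Rank is unchanged by field extension, so $c\le3^t-1=O(n^{\log_83})$. ∎

In each of these families the ratio of consecutive lengths is bounded. The upper bounds in the table therefore hold for all $n$.

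## 8. Open questions

1. Is $n\le c(c^2-4)/24$ for all large $c$ at girth eight and column weight three? We have proved this only up to a factor $1+o(1)$.
2. Does the constant $1/24$ persist when odd row weights and arbitrarily large column weights are both allowed? There our upper bound is that of Theorem 2(a).
3. What is the true exponent at girth ten and column weight three? It lies between $1/2$ and $\log_83=0.528\ldots$
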